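\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\def\CC{{\mathbb C}}
\def\EE{{\mathbb E}}
\def\HH{{\mathbb H}}
\def\RR{{\mathbb R}}
\def\ZZ{{\mathbb Z}}
\def\scrC{{\mathcal C}}
\def\scrG{{\mathcal G}}
\def\scrY{{\mathcal Y}}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}
\def\PSL{\operatorname{PSL}}
\newcommand{\GaG}{\Gamma\backslash G}
\newcommand{\GaH}{\Gamma\backslash\mathbb{H}}
\newcommand{\smatr}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\begin{document}
\title[Eisenstein series and averages over circles]{Renormalized triple products of Eisenstein series and averages over hyperbolic circles}
\author{Claude}
\date{Autonomous unpublished manuscript}

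\begin{abstract}
We give a short proof of Edwards' mean square bound for renormalized triple products of Eisenstein series on an arbitrary non-compact hyperbolic surface of finite area, with $\log^3 2T$ in place of $T^{4+\epsilon}$. Instead of continuing representations analytically, we evaluate two of the factors at distant points and apply Bessel's inequality.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\Gamma$ be a lattice in $G=\PSL(2,\RR)$, arithmetic or not, such that $\GaH$ is non-compact. Here $\HH$ is the upper half plane, with area element $d\mu=y^{-2}\,dx\,dy$. Let $\eta_1,\ldots,\eta_\kappa$ represent the cusps, and pick $h_p\in G$ with $h_p\cdot\eta_p=\infty$ and $h_p\Gamma_{\eta_p}h_p^{-1}=\pm\smatr{1}{\ZZ}{0}{1}$. The \emph{Eisenstein series}
\[
E_j(z,s)=\sum_{\gamma\in\Gamma_{\eta_j}\backslash\Gamma}\Im(h_j\gamma\cdot z)^s\qquad(\Re(s)>1)
\]
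extends meromorphically to $s\in\CC$. With $z=x+iy$ and $e(x)=e^{2\pi ix}$, its expansion at $\eta_p$ is
\begin{multline}\label{Fourier}
E_j(h_p^{-1}\cdot z,s)=\delta_{j,p}y^s+\varphi_{j,p}(s)y^{1-s}\\
+\sum_{m\neq0}\psi^{(j)}_{m,p}(s)\sqrt y\,K_{s-\frac12}(2\pi|m|y)e(mx).
\end{multline}

Throughout, $j,k,l\in\{1,\ldots,\kappa\}$ and $r,s\in\frac12+i\RR$ are fixed. Implied constants may depend on $\Gamma$, $r$ and $s$; any other dependence is shown by a subscript. We study the \emph{Rankin--Selberg $L$-function}
\begin{equation}\label{Ldef}
L(w):=\sum_{m\neq0}\frac{\psi^{(j)}_{-m,l}(r)\,\psi^{(k)}_{m,l}(s)}{|m|^w}.
\end{equation}
When $j=k$ and $r=\overline s$, the numerators are $|\psi^{(k)}_{m,l}(s)|^2$. We shall see that the series converges for $\Re(w)>3$ and continues meromorphically to $\Re(w)>0$, without poles on $\Re(w)=\frac12$.

\begin{thm}\label{thm1}
For all $T\geq1$,
\[
\int_{-T}^T|L(\tfrac12+it)|^2\,dt\ll T^2\log^22T.
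\]
\end{thm}

\begin{remark}
Up to gamma factors, $L(w)$ is the integral of a product of three Eisenstein series, renormalized in the sense of Zagier \cite{Zagier}. The main theorem of Edwards \cite{Edwards} bounds the mean square of these integrals over $[0,T]$, weighted by $e^{\pi t}$, by $O_\epsilon(T^{4+\epsilon})$. From it Edwards deduces the case $j=k$, $r=\overline s$ of Theorem \ref{thm1} with the bound $O_\epsilon(T^{6+\epsilon})$. We argue in the opposite order, and obtain the main theorem of \cite{Edwards}, for all $j,k,l,r,s$ and with the bound $O(\log^32T)$, as Theorem \ref{thm2} below. The proofs of Theorems \ref{thm1} and \ref{thm2} use no result of \cite{Edwards}.
\end{remark}

\begin{remark}
For $s\neq\frac12$, a contour shift in \cite[Appendix C]{Edwards} gives an asymptotic formula for $\sum_{0<|m|\leq M}|\psi^{(k)}_{m,l}(s)|^2$. For any $2<U<M$, the error there is
\[
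\ll\frac{M\log M}{U}+\sqrt M\int_\RR\frac{|L(\frac12+it)|}{1+|t|}\min\Big\{1,\frac U{1+|t|}\Big\}\,dt.
\]
By Theorem \ref{thm1} and the Cauchy--Schwarz inequality on dyadic intervals, the integral is $O(\sqrt U\log U)$. The choice $U=M^{1/3}$ therefore lowers the error term of \cite{Edwards} from $O_\epsilon(M^{6/7+\epsilon})$ to $O_\epsilon(M^{2/3+\epsilon})$, an improvement left open in that paper. It also gives $\psi^{(k)}_{m,l}(s)\ll_\epsilon|m|^{1/3+\epsilon}$, as anticipated in \cite[Section 1]{MS}.
\end{remark}

\begin{remark}
For cusp forms, estimates of this kind go back to Good \cite{Good}, Sarnak \cite{Sarnak} and Petridis \cite{Petridis}. Bernstein and Reznikov \cite{BR1} reached the optimal power of $T$ by analytic continuation of representations, and this is the method adapted in \cite{Edwards}. The closest relative of our proof is their later paper \cite{BR2}, written for compact surfaces (see also \cite{Reznikov}). There, as here, the exponential decay is isolated in explicit gamma factors, and what remains is bounded by Bessel's inequality and an average over translates. The use of a large translate of a fixed vector as a test vector comes from Venkatesh \cite{Venkatesh} and Michel and Venkatesh \cite{MV}. Our unfolding argument is Zagier's \cite{Zagier}, which was carried over to general $\Gamma$ by Str\"ombergsson (see \cite[Section 3]{Edwards}). Majorizing by an Eisenstein series just to the right of its pole is also a known device; cf.\ Blomer \cite{Blomer}.
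\end{remark}

\begin{remark}
The proof runs as follows. We replace $E_j(z,r)E_k(z,s)$ by $E_j(z,r)E_k(z',s)$, where $z'$ runs over the circle of radius $\rho$ about $z$. Unfolding produces the same function $L(w)$ for every $\rho$, but with a new archimedean factor (Proposition \ref{unfold}). After the usual truncation, the product has $L^2$-norm $O(1+\rho)$ (Proposition \ref{norm}). For $|t|\leq T$, the archimedean factor has $L^2$-mass $\gg1$ on a smoothed disc of area about $T^2$ (Lemma \ref{lower}). Bessel's inequality then gives Theorem \ref{thm1}.

In particular, we need no representation theory, no Sobolev norms, and no estimates for Whittaker functions that are uniform in the weight. Since no auxiliary Eisenstein series are subtracted, the cases $s=r$ and $s=1-r$ require no separate treatment.
\end{remark}

\section{Renormalization}

\subsection{Preliminaries}
For $x\in\RR$, $y>0$ and $\theta\in\RR/\ZZ$, put
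\[
n_x=\pm\smatr{1}{x}{0}{1},\qquad a_y=\pm\smatr{\sqrt y}{0}{0}{1/\sqrt y},\qquad k_\theta=\pm\smatr{\cos\pi\theta}{-\sin\pi\theta}{\sin\pi\theta}{\cos\pi\theta}.
\]
If $g=h_p^{-1}n_xa_yk_\theta$, we call $(x,y,\theta)$ the \emph{coordinates of $g$ at $\eta_p$}. In these coordinates Haar measure is $dg=y^{-2}\,dx\,dy\,d\theta$. Fix $B>1$ so large that the regions $\{0\leq x<1,\ y>B\}$ at $\eta_1,\ldots,\eta_\kappa$ inject into $\GaG$, with disjoint images $\scrC_1,\ldots,\scrC_\kappa$. The same symbols denote the images in $\GaH$.

The invariant height $\scrY(z)=\max_{q}\max_{\gamma\in\Gamma}\Im(h_q\gamma\cdot z)$ (cf.\ \cite[(3.8)]{Iwaniec}) satisfies the standard inequalities
\begin{equation}\label{height}
b\leq\scrY(h_p^{-1}\cdot z)\leq\max\{y,y^{-1}\}
\end{equation}
for a constant $b=b(\Gamma)\in(0,1)$. If $d$ denotes hyperbolic distance, then
\begin{equation}\label{Lip}
\Im(g\cdot z')\leq e^{d(z,z')}\Im(g\cdot z)\qquad\forall g\in G,\ z,z'\in\HH.
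\end{equation}

Polar coordinates about $i$ are given by $\tau=\tau_{\rho,\theta}:=k_\theta\cdot ie^\rho$, $\rho\geq0$. One has
\begin{equation}\label{polar}
d\mu(\tau)=2\pi\sinh\rho\,d\rho\,d\theta,\qquad\cosh\rho=\frac{1+|\tau|^2}{2\Im\tau},\qquad\tau_{\rho,-\theta}=-\overline{\tau_{\rho,\theta}}.
\end{equation}
Since $\Im\tau$ is harmonic, $\int_0^1\Im\tau_{\rho,\theta}\,d\theta=1$. Moreover $\Im\tau_{\rho,\theta}\leq e^\rho$, and $\Im(n_xa_yk_{\theta'}\cdot\tau_{\rho,\theta})=y\Im\tau_{\rho,\theta+\theta'}$. Hence
\begin{equation}\label{mean}
\int_0^1\Im(g\cdot\tau_{\rho,\theta})^{1+\epsilon}\,d\theta\leq e^{\epsilon\rho}\Im(g\cdot i)^{1+\epsilon}\qquad\forall g\in G,\ \epsilon\geq0.
\end{equation}

\subsection{Eisenstein series}
The functions $\chi_0=1$ and $\chi_n(\theta)=\sqrt2\cos2\pi n\theta$ ($n\geq1$) form an orthonormal basis of the even functions in $L^2(\RR/\ZZ)$. Using coordinates at $\eta_l$, put $\phi_{n,w}(g)=y^w\chi_n(\theta)$ and
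\[
\EE_n(g,w):=\sum_{\gamma\in\Gamma_{\eta_l}\backslash\Gamma}\phi_{n,w}(\gamma g)\qquad(\Re(w)>1).
\]
Thus $\EE_0(g,w)=E_l(g\cdot i,w)$, and for $n\geq1$, $\sqrt2\,\EE_n$ is the sum of the classical Eisenstein series of weights $2n$ and $-2n$, lifted to $G$. We quote three facts from the spectral theory of $\Gamma$, valid for every $l$. See \cite[Chapters 8 and 9]{Hejhal}; for \eqref{const} see also \cite[Lemma 2.6]{MS}.

\begin{itemize}
\item[(E1)] $\EE_n(g,w)$ is meromorphic in $w\in\CC$ and has no poles on $\Re(w)=\frac12$. At $\eta_p$, its integral over $0\leq x\leq1$ is
\begin{equation}\label{const}
\begin{gathered}
\big(\delta_{l,p}y^w+\varphi^{(n)}_{l,p}(w)y^{1-w}\big)\chi_n(\theta),\\
\text{where}\quad\varphi^{(n)}_{l,p}(w)=\varphi_{l,p}(w)\prod_{\nu=0}^{n-1}\frac{\nu+1-w}{\nu+w}.
\end{gathered}
\end{equation}
For $y\geq b$ it differs from this constant term by $O_{n,w}(e^{-y})$, locally uniformly in $w$ away from the poles.

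\item[(E2)] The matrix $(\varphi_{q,p}(w))$ is unitary on $\Re(w)=\frac12$, so $|\varphi^{(n)}_{l,p}(w)|\leq1$ on that line. Each $\varphi_{q,p}$ has a simple pole at $w=1$, with residue $\mu(\GaH)^{-1}$.

\item[(E3)] (\emph{Bessel's inequality.}) For bounded measurable $f$ on $\GaG$,
\[
\sum_{n\geq0}\int_\RR\Big|\int_{\GaG}f(g)\,\EE_n(g,\tfrac12+it)\,dg\Big|^2dt\leq4\pi\|f\|^2_{L^2(\GaG)}.
\]
\end{itemize}

Here (E3) is the usual inequality over $t\geq0$ in a fixed weight \cite[p.\ 373]{Hejhal}, summed over the weights and applied to $f$ and $\overline f$. It passes from $C_c^\infty(\GaG)$ to bounded $f$ by dominated convergence and Fatou's lemma, since $\EE_n(\cdot,\frac12+it)$ is integrable.

\subsection{Renormalized integrals}
Let $F$ be a continuous function on $\GaH$ which at each cusp $\eta_p$ equals a finite sum $\sum_\beta d_{p,\beta}y^\beta$, with all $\beta\neq1$, plus a function of rapid decay. Let $F^B$ be obtained from $F$ by subtracting this sum on $\scrC_p$, for every $p$. The \emph{renormalized integral} of \cite{Zagier,Edwards} is
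\begin{equation}\label{RNdef}
R.N.\Big(\int_{\GaH}F\,d\mu\Big):=\int_{\GaH}F^B\,d\mu-\sum_{p,\beta}d_{p,\beta}\frac{B^{\beta-1}}{\beta-1}.
\end{equation}
It does not depend on $B$. The definition applies to a product of three Eisenstein series on the critical line, for which every $\beta$ has real part $\frac32$. The following theorem contains the main theorem of \cite{Edwards}, where the right-hand side is $O_\epsilon(T^{4+\epsilon})$.

\begin{thm}\label{thm2}
Let $r,s\in\frac12+i\RR$ and $j,k,l\in\{1,\ldots,\kappa\}$. Then for all $T\geq1$,
\[
\int_0^T\Big|R.N.\Big(\int_{\GaH}E_j(z,r)E_k(z,s)\overline{E_l(z,\tfrac12+it)}\,d\mu(z)\Big)\Big|^2e^{\pi t}\,dt\ll\log^32T.
\]
\end{thm}

\section{The Rankin--Selberg transform of a shifted product}

\subsection{Shifted products}
Write
\[
u_p(z):=E_j(h_p^{-1}\cdot z,r)=u_p^0(y)+u_p^*(z),\qquad v_p(z):=E_k(h_p^{-1}\cdot z,s)=v_p^0(y)+v_p^*(z),
\]
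where $u_p^0$ and $v_p^0$ are the constant terms in \eqref{Fourier}. By (E1),
\begin{equation}\label{basic}
v_p^0(y)\ll y^{1/2},\qquad v_p^*(z)\ll e^{-y}\ \text{ if }y\geq b,\qquad v_p(z)\ll\scrY(h_p^{-1}\cdot z)^{1/2},
\end{equation}
and likewise for $u_p$. The third bound follows from the first two, applied at a cusp where the height is attained.

For $\rho\geq0$, define a function on $\GaG$ by
\[
f_\rho(g):=E_j(g\cdot i,r)\,E_k(g\cdot ie^\rho,s).
\]
In coordinates at $\eta_p$,
\[
f_\rho=u_p(z)v_p(z'),\qquad z=x+iy,\quad z'=x+y\tau_{\rho,\theta}.
\]
The product of the two constant terms is
\[
\Xi_p:=u_p^0(y)\,v_p^0(y\Im\tau_{\rho,\theta})=\sum_\alpha c_{p,\alpha}(\theta)y^\alpha.
\]
Here $\alpha$ runs over the set $\{r+s,\ r+1-s,\ 1-r+s,\ 2-r-s\}$, so $\Re(\alpha)=1$. Also $|c_{p,\alpha}(\theta)|^2\ll\Im\tau_{\rho,\theta}$, so that, uniformly in $\rho$,
\begin{equation}\label{cbound}
\sum_{n\geq0}|\langle c_{p,\alpha},\chi_n\rangle|^2\leq\int_0^1|c_{p,\alpha}(\theta)|^2\,d\theta\ll1.
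\end{equation}

Let $f_\rho^B$ be equal to $f_\rho-\Xi_p$ on each $\scrC_p$, and to $f_\rho$ elsewhere. Then
\begin{equation}\label{split}
f_\rho^B=u_p(z)v_p^*(z')+v_p^0(\Im z')\cdot\begin{cases}u_p^*(z)&\text{if }y>B,\\u_p(z)&\text{outside }\scrC_1\cup\dots\cup\scrC_\kappa.\end{cases}
\end{equation}
In particular, for fixed $\rho$ the function $f_\rho^B$ is bounded and decays rapidly in the cusps.

\subsection{Unfolding}
In imitation of \eqref{RNdef}, we put
\begin{multline}\label{Rdef}
R_n(\rho,w):=\int_{\GaG}f_\rho^B(g)\,\EE_n(g,w)\,dg\\
-\sum_{p,\alpha}\langle c_{p,\alpha},\chi_n\rangle\Big(\delta_{l,p}\frac{B^{\alpha+w-1}}{\alpha+w-1}+\varphi^{(n)}_{l,p}(w)\frac{B^{\alpha-w}}{\alpha-w}\Big).
\end{multline}
By (E1), this is meromorphic in $w$ and has no poles on $\Re(w)=\frac12$. For $\tau=\xi+i\lambda\in\HH$ and $\Re(w)>0$, put
\[
\scrG(w,\tau):=\sqrt\lambda\int_0^\infty K_{r-\frac12}(2\pi y)K_{s-\frac12}(2\pi\lambda y)\cos(2\pi\xi y)\,y^{w-1}\,dy.
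\]
Bessel functions $K$ of imaginary order are real on $(0,\infty)$, bounded in modulus by $K_0$, and positive for large arguments. Thus $\scrG$ is continuous, and holomorphic in $w$, and we can fix $Y\geq1$ such that
\begin{equation}\label{positive}
K_{r-\frac12}(2\pi y)>0\quad\text{and}\quad K_{s-\frac12}(2\pi y)>0\qquad\forall y\geq Y.
\end{equation}
Computing the $m$-th Fourier coefficient in \eqref{Fourier} at $y=Y/|m|$ and using \eqref{height} and \eqref{basic}, we find that $\psi^{(j)}_{m,l}(r)$ and $\psi^{(k)}_{m,l}(s)$ are $O(|m|)$. So \eqref{Ldef} converges absolutely for $\Re(w)>3$.

\begin{prop}\label{unfold}
For $\rho\geq0$, $n\geq0$ and $\Re(w)>3$,
\begin{equation}\label{identity}
R_n(\rho,w)=L(w)\int_0^1\scrG(w,\tau_{\rho,\theta})\chi_n(\theta)\,d\theta.
\end{equation}
\end{prop}

\begin{proof}
Let $S=\Gamma_{\eta_l}\backslash G$, with coordinates at $\eta_l$, let $S_B\subset S$ be the part where $y\leq B$, and let $\phi=\phi_{n,w}$. Since $f_\rho-\Xi_l=f_\rho^B$ for $y>B$,
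\begin{equation}\label{three}
\int_S(f_\rho-\Xi_l)\phi\,dg=\int_Sf_\rho^B\phi\,dg-\int_{S_B}\Xi_l\phi\,dg+\int_{S_B}(f_\rho-f_\rho^B)\phi\,dg.
\end{equation}
All four integrals converge absolutely, because $f_\rho\ll_\rho y^{-1}$ on $S_B$ by \eqref{height}, \eqref{Lip} and \eqref{basic}.

The first term on the right folds to the integral in \eqref{Rdef}. The second, integrated directly, gives the terms of \eqref{Rdef} that contain $\delta_{l,p}$. As $f_\rho-f_\rho^B$ equals $\Xi_p$ on $\scrC_p$ and vanishes elsewhere, the third folds to
\[
\sum_p\int_{\scrC_p}\Xi_p\cdot\big(\EE_n(\cdot,w)-\delta_{l,p}\phi\big)\,dg=\sum_{p,\alpha}\langle c_{p,\alpha},\chi_n\rangle\,\varphi^{(n)}_{l,p}(w)\int_B^\infty y^{\alpha-w-1}\,dy,
\]
by \eqref{const}. These are the remaining terms, so the right-hand side of \eqref{three} is $R_n(\rho,w)$.

For the left-hand side, write $\tau_{\rho,\theta}=\xi+i\lambda$. By \eqref{Fourier}, $\int_0^1(f_\rho-\Xi_l)\,dx$ equals
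\[
\sum_{m\neq0}\psi^{(j)}_{-m,l}(r)\psi^{(k)}_{m,l}(s)\,y\sqrt\lambda\,K_{r-\frac12}(2\pi|m|y)K_{s-\frac12}(2\pi|m|\lambda y)\,e(m\xi y).
\]
We integrate this against $y^{w-2}\chi_n(\theta)\,dy\,d\theta$ term by term, which absolute convergence permits. The map $\theta\mapsto-\theta$ preserves $\chi_n$ and $\lambda$ and changes the sign of $\xi$, so $e(m\xi y)$ may be replaced by $\cos(2\pi m\xi y)$. The substitution $y\mapsto y/|m|$ now gives the right-hand side of \eqref{identity}.
\end{proof}

By \cite[6.576(4)]{GR},
\begin{equation}\label{gamma}
\scrG(w,i)=\frac1{8\pi^w\Gamma(w)}\prod_{\pm,\pm}\Gamma\Big(\frac{w\pm(r-\frac12)\pm(s-\frac12)}2\Big).
\end{equation}

\begin{cor}\label{cont}
$L(w)$ continues meromorphically to $\Re(w)>0$. On the line $\Re(w)=\frac12$ it has no poles, \eqref{identity} holds, and
\begin{equation}\label{RN=GL}
R.N.\Big(\int_{\GaH}E_j(z,r)E_k(z,s)E_l(z,w)\,d\mu(z)\Big)=\scrG(w,i)L(w).
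\end{equation}
\end{cor}

\begin{proof}
For $\rho=n=0$, \eqref{identity} reads $R_0(0,w)=\scrG(w,i)L(w)$. Since \eqref{gamma} has no zeros in $\Re(w)>0$, this continues $L$ as stated, and \eqref{identity} persists by the identity theorem.

Let $F$ be the integrand in \eqref{RN=GL}, and let $E_p^0=\delta_{l,p}y^w+\varphi_{l,p}(w)y^{1-w}$. The sum of powers subtracted from $F$ on $\scrC_p$ is $\Xi_pE_p^0$, with $\rho=0$. Hence the finite sums in \eqref{RNdef} and in $R_0(0,w)$ agree. So do the integrals: the function $F^B-f_0^BE_l(\cdot,w)$ vanishes outside the cusp regions, and on $\scrC_p$ it equals $\Xi_p\cdot(E_l(\cdot,w)-E_p^0)$, which has mean zero in $x$. Thus the left-hand side of \eqref{RN=GL} is $R_0(0,w)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm2} assuming Theorem \ref{thm1}}
We have $\overline{E_l(z,\frac12+it)}=E_l(z,\frac12-it)$. Applying Stirling's formula to \eqref{gamma}, we get $|\scrG(\frac12-it,i)|^2\ll(1+t)^{-2}e^{-\pi t}$ for $t\geq0$. By \eqref{RN=GL}, the integral in Theorem \ref{thm2} is therefore
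\[
\ll\int_0^T\frac{|L(\frac12-it)|^2}{(1+t)^2}\,dt\ll\sum_{0\leq\nu\leq\log_22T}4^{-\nu}\int_0^{2^\nu}|L(\tfrac12-it)|^2\,dt.
\]
By Theorem \ref{thm1} the $\nu$-th term is $O((\nu+1)^2)$, so the sum is $O(\log^32T)$.\qed

\section{Averages over circles}

\subsection{The norm of the truncated product}
We first bound the mean square of $v_p^*$ over a circle, by comparison with a convergent Eisenstein series.

\begin{lem}\label{circle}
Uniformly for $x\in\RR$, $y\geq b$, $\rho\geq0$ and $0<\epsilon\leq1$,
\[
\int_0^1|v_p^*(x+y\tau_{\rho,\theta})|^2\,d\theta\ll\epsilon^{-1}e^{\epsilon\rho}y^{-\epsilon}.
\]
\end{lem}

\begin{proof}
Put
\[
P(z):=\sum_{q=1}^\kappa E_q(h_p^{-1}\cdot z,1+\epsilon)-y^{1+\epsilon}.
\]
This is the sum of the positive terms $\Im(h_q\gamma h_p^{-1}\cdot z)^{1+\epsilon}$ over all $q$ and $\gamma\in\Gamma_{\eta_q}\backslash\Gamma$, with the term $q=p$, $\gamma=1$ omitted. By \eqref{Fourier} and (E2),
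\[
\int_0^1P(x+iy)\,dx=y^{-\epsilon}\sum_q\varphi_{q,p}(1+\epsilon)\asymp\epsilon^{-1}y^{-\epsilon}.
\]
For $y\geq b$, the segment $[0,1]+iy$ has hyperbolic length at most $1/b$, so by \eqref{Lip} $P$ varies along it by a bounded factor. As $P$ has period one,
\begin{equation}\label{Psize}
P(x+iy)\asymp\epsilon^{-1}y^{-\epsilon}\qquad\forall y\geq b.
\end{equation}

We claim that $|v_p^*(z)|^2\ll P(z)$ on all of $\HH$. For $y\geq b$ this follows from \eqref{basic} and \eqref{Psize}. For $y<b$, the height $\scrY=\scrY(h_p^{-1}\cdot z)$ satisfies $\scrY\geq b>y$. Hence $\scrY^{1+\epsilon}$ is one of the terms of $P(z)$, and \eqref{basic} gives
\[
|v_p^*(z)|^2\ll|v_p(z)|^2+|v_p^0(y)|^2\ll\scrY\leq b^{-1}\scrY^{1+\epsilon}\leq b^{-1}P(z).
\]
This proves the claim. Applying \eqref{mean} to each term of $P$, we get
\[
\int_0^1P(n_xa_y\cdot\tau_{\rho,\theta})\,d\theta\leq e^{\epsilon\rho}P(x+iy),
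\]
and the lemma follows from \eqref{Psize}.
\end{proof}

\begin{prop}\label{norm}
For all $\rho\geq0$, we have $\|f_\rho^B\|_{L^2(\GaG)}\ll1+\rho$.
\end{prop}

\begin{proof}
Every point $\Gamma g$ has, at some cusp $\eta_p$, coordinates with $0\leq x<1$ and $y=\scrY(g\cdot i)\geq b$. If $y\leq B$, the point lies in none of the $\scrC_q$. So one of the two cases of \eqref{split} applies, and in either case the last factor there is $O(e^{-y})$. Since $|u_p(z)|^2\ll y$ and $|v_p^0(\Im z')|^2\ll y\Im\tau_{\rho,\theta}$, we obtain
\[
|f_\rho^B(g)|^2\ll y\,|v_p^*(x+y\tau_{\rho,\theta})|^2+\Im\tau_{\rho,\theta}.
\]
Integrating first over $\theta$ and using Lemma \ref{circle},
\[
\|f_\rho^B\|^2_{L^2(\GaG)}\ll\int_b^\infty\big(\epsilon^{-1}e^{\epsilon\rho}y^{1-\epsilon}+1\big)\frac{dy}{y^2}\ll\epsilon^{-2}e^{\epsilon\rho}.
\]
Now take $\epsilon=(1+\rho)^{-1}$.
\end{proof}

\subsection{A lower bound for the archimedean factor}
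Although $\scrG(\frac12+it,\tau)$ is exponentially small in $t$ at $\tau=i$, it is not small on average over a large disc. For $T\geq1$, define the radial weight
\[
W_T(\tau_{\rho,\theta}):=(1+T^{-2}\cosh\rho)^{-2}.
\]

\begin{lem}\label{lower}
Uniformly for $T\geq1$ and $|t|\leq T$,
\[
\int_\HH|\scrG(\tfrac12+it,\tau)|^2\,W_T(\tau)\,d\mu(\tau)\gg1.
\]
\end{lem}

\begin{proof}
Let $1\leq\lambda\leq2$. By definition, $2\scrG(\frac12+it,\xi+i\lambda)$ is the Fourier transform $\widehat\Omega(\xi)=\int_\RR\Omega(y)e(-\xi y)\,dy$ of the integrable function
\[
\Omega(y)=\sqrt\lambda\,K_{r-\frac12}(2\pi|y|)K_{s-\frac12}(2\pi\lambda|y|)\,|y|^{-\frac12+it}.
\]
Fix a non-zero function $\omega\geq0$ in $C_c^\infty(Y,\infty)$, and put $\omega_t(y)=\omega(y)y^{it}$. The integral $\int\Omega\,\overline{\omega_t}\,dy$ is independent of $t$, continuous in $\lambda$, and positive by \eqref{positive}. Hence, by Parseval's formula and the Cauchy--Schwarz inequality,
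\[
1\ll\Big|\int_\RR\widehat\Omega\,\overline{\widehat{\omega_t}}\,d\xi\Big|^2\leq\int_\RR\frac{|\widehat\Omega(\xi)|^2\,d\xi}{(1+\xi^2/T^2)^2}\cdot\int_\RR(1+\xi^2/T^2)^2|\widehat{\omega_t}(\xi)|^2\,d\xi.
\]
The last integral equals $\|\omega_t-(2\pi T)^{-2}\omega_t''\|^2_{L^2(\RR)}$, which is $O(1)$ because $|t|\leq T$. By \eqref{polar}, $(1+\xi^2/T^2)^{-2}\ll W_T(\xi+i\lambda)$. It remains to integrate over $1\leq\lambda\leq2$.
\end{proof}

\subsection{Proof of Theorem \ref{thm1}}
Let $w=\frac12+it$. The function $\theta\mapsto\scrG(w,\tau_{\rho,\theta})$ is even, so \eqref{identity}, Corollary \ref{cont} and Parseval's formula give
\[
|L(w)|^2\int_0^1|\scrG(w,\tau_{\rho,\theta})|^2\,d\theta=\sum_{n\geq0}|R_n(\rho,w)|^2.
\]
The denominators in \eqref{Rdef} have real part $\frac12$. By (E2), the expression in parentheses there is thus $O((1+|t|)^{-1})$, uniformly in $n$. We integrate over $t$, using (E3) for the first term of \eqref{Rdef} and \eqref{cbound} for the second. Together with Proposition \ref{norm}, this yields
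\begin{equation}\label{key}
\int_\RR|L(w)|^2\int_0^1|\scrG(w,\tau_{\rho,\theta})|^2\,d\theta\,dt\ll\|f_\rho^B\|^2_{L^2(\GaG)}+1\ll(1+\rho)^2.
\end{equation}
By Lemma \ref{lower}, \eqref{polar} and \eqref{key},
\begin{align*}
\int_{-T}^T|L(w)|^2\,dt&\ll\int_\RR|L(w)|^2\int_\HH|\scrG(w,\tau)|^2\,W_T(\tau)\,d\mu(\tau)\,dt\\
&\ll\int_0^\infty\frac{(1+\rho)^2\sinh\rho}{(1+T^{-2}\cosh\rho)^2}\,d\rho.
\end{align*}
Substitute $\cosh\rho=T^2X$, so that $1+\rho\ll\log2T+\log(1+X)$. The last integral is then
\[
\ll T^2\int_0^\infty\frac{\log^22T+\log^2(1+X)}{(1+X)^2}\,dX\ll T^2\log^22T.
\]
This proves Theorem \ref{thm1}, and with it Theorem \ref{thm2}.\qed

\end{document}
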